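\documentclass[11pt,oneside]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\PGU}{{\rm PGU}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\fix}{{\rm fix}}

\begin{document}

\title{A short determination of the genera of quotients of the Hermitian curve by groups fixing a self-polar triangle or a pole-polar pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dalla Volta, Montanucci and Zini classified the genera of the quotients $\cH_q/G$ of the Hermitian curve when $G$ preserves a self-polar triangle, and when $q$ is even and $G$ preserves a non-incident pole-polar pair. We give a short proof of this classification. It rests on two observations: a diagonal group is the preimage of a cyclic group under a power map, and the different of a subgroup of $\GU(2,q)$ is found by counting its reflections and its fixed points on one chord. Some numerical conditions in the original statements exclude groups that exist, so we prove the classification with the exact conditions. Our list contains the original one, apart from some incorrect values in one proposition.
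\end{abstract}

\section{Introduction}

Let $q=p^n$ with $p$ prime. A curve of genus $g$ over $\F_{q^2}$ is \emph{maximal} if it has $q^2+1+2gq$ rational points. The basic example is the Hermitian curve
\[
\cH_q:\quad X^{q+1}+Y^{q+1}+Z^{q+1}=0,
\]
on which $\PGU(3,q)$ acts. Every quotient $\cH_q/G$ with $G\le\PGU(3,q)$ is again maximal \cite{L}, and this has motivated much work on the genera of these quotients. Results are available for:
\begin{itemize}
\item groups fixing a rational point of $\cH_q$ \cite{GSX,BMXY};
\item groups of prime order, and subgroups of the normalizer of a Singer group \cite{CKT};
\item groups with no invariant point or triangle \cite{MZ1};
\item all groups, when $q\equiv1\pmod 4$ \cite{MZ2}.
\end{itemize}
Plane models of all the quotients are constructed in \cite{MW1}. Dalla Volta, Montanucci and Zini \cite{DMZ} treated the following two cases, which are the subject of this paper.
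\begin{enumerate}
\item $G$ lies in the stabilizer $\cM_1$ of a self-polar triangle of $\PG(2,q^2)$.
\item $q$ is even and $G$ lies in the stabilizer $\cM_2$ of a point of $\PG(2,q^2)\setminus\cH_q$.
\end{enumerate}
Their proof starts from the division of the elements of $\PGU(3,q)$ into seven types, and from the contribution of each type to the different \cite{MZRS}. It analyses diagonal groups through their Sylow subgroups, and counts the elements of each type in each family of groups.

We need neither the types nor the Sylow analysis. In Case 1, Lemma \ref{diagonal} writes down all diagonal groups at once. Their invariants are greatest common divisors, their symmetries are two congruences, and the contribution of a non-diagonal coset is given by an average number of square or cube roots. In Case 2, Lemma \ref{chord} leads to a single formula, which replaces eight propositions of \cite{DMZ}. Beyond elementary facts on finite groups and Hermitian forms, we use only the Riemann--Hurwitz and Hilbert different formulas and, in Case 2, Dickson's list of subgroups of $\SL(2,q)$.

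Several ingredients have precedents. The values in Lemmas \ref{chord} and \ref{monomial} agree with \cite[Theorem 2.7]{MZRS}; we prove them directly, in a form that is easy to sum. The coprimality and parity conditions in Theorem \ref{index1} are analogues of Harvey's conditions for cyclic actions on Riemann surfaces \cite{Ha}. The congruences in Lemma \ref{symmetry} are familiar from the automorphisms of cyclic quotients of Fermat curves \cite{IS,KS}. The splitting argument in Theorem \ref{even}(ii) comes from \cite[Remark 4.1]{DMZ}. Beelen and Montanucci \cite{BM} count the orbits of subgroups of $\cM_2$ on the chord, taking the genera from \cite{DMZ,MZ2}. Ma and Wang \cite{MW2} obtain a uniform genus formula for a different family of maximal curves by counting fixed points on a projective line.

Section \ref{prelim} contains the local computations. Sections \ref{triangle} and \ref{point} settle Cases 1 and 2. Section \ref{compare}, which is not needed for the proof, translates the results into the notation of \cite{DMZ} and records the corrections.

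\section{Preliminary results}\label{prelim}

We put $N=q+1$ and work over the algebraic closure $\K$ of $\F_q$. For $k\mid N$, let $\mu_k\le\K^*$ be the subgroup of order $k$. The group $\PGU(3,q)$ is transitive on self-polar triangles and on points of $\PG(2,q^2)\setminus\cH_q$, so we may make the following choices.
\begin{itemize}
\item $\cM_1$ is the stabilizer of the coordinate triangle $T=\{P_1,P_2,P_3\}$. It consists of the monomial matrices with nonzero entries in $\mu_N$, modulo scalars.
\item $\cM_2$ is the stabilizer of $P_3=(0:0:1)$. We identify it with $\GU(2,q)$, acting on $(X,Y)$ and leaving $Z$ unchanged. It preserves the set $\cO$ of the $N$ points of $\cH_q$ on the chord $Z=0$. These points are the isotropic lines of the Hermitian space $\F_{q^2}^2$.
\end{itemize}

\begin{theorem}[Dickson; see {\cite[II.8.27]{Hup}}]\label{dickson}
Let $q=2^n$. Every subgroup of $\SL(2,q)$ is of one of the following kinds, and all the listed parameters occur:
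\begin{itemize}
\item[(i)] cyclic of order $d\mid q+1$;
\item[(ii)] $E_r\rtimes C_d$, conjugate to a group of $rd$ maps $x\mapsto\alpha x+\beta$ of $\PG(1,q)$ of which $r$ are translations, where $r=2^f$, $0\le f\le n$, and $d\mid\gcd(r-1,q-1)$;
\item[(iii)] dihedral of order $2d$, where $1<d\mid q\pm1$;
\item[(iv)] $\SL(2,r)$, where $r=2^f$ and $f\mid n$.
\end{itemize}
\end{theorem}

The list includes the cyclic groups of order dividing $q-1$ (take $r=1$) and, for even $n$, the groups $\mathbf A_4=E_4\rtimes C_3$ and $\mathbf A_5=\SL(2,4)$.

Let $G\le\PGU(3,q)$, and let $g$ be the genus of $\cH_q/G$. As $\cH_q$ is a smooth plane curve of degree $N$, the formulas of Riemann--Hurwitz and Hilbert \cite[Theorems 3.4.13 and 3.8.7]{Sti} read
\begin{equation}\label{RH}
|G|(2g-2)=N(N-3)-\sum_{1\ne\sigma\in G}i(\sigma),\qquad
i(\sigma)=\sum_{Q\in\cH_q,\ \sigma(Q)=Q}v_Q(z_Q\circ\sigma-z_Q).
\end{equation}
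Here $z_Q$ is a local parameter at $Q$. If the order of $\sigma$ is prime to $p$, each fixed point contributes $1$ to $i(\sigma)$.

Call $\sigma\in\GU(2,q)$ a \emph{reflection} if $\dim\ker(\sigma-1)=1$; transvections are included. Let $\fix(\sigma)$ be the number of fixed points of $\sigma$ in $\cO$.

\begin{lemma}\label{chord}
Let $1\ne\sigma\in\cM_2$. Then $i(\sigma)=\fix(\sigma)+N$ if $\sigma$ is a reflection, and $i(\sigma)=\fix(\sigma)$ otherwise.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ fixes $Q\in\cO$. In a hyperbolic basis of $\F_{q^2}^2$ whose first vector spans $Q$, the curve is $X^qY+XY^q+Z^N=0$ and $\sigma(X,Y)=(\lambda X+\gamma Y,\lambda^{-q}Y)$. The function $z=Z/X$ is a local parameter at $Q$, the function $y=Y/X$ has valuation $N$, and
\[
z\circ\sigma=\frac{z}{\lambda+\gamma y}.
\]
So $Q$ contributes $1$ if $\lambda\ne1$. It contributes $N+1$ if $\lambda=1$, that is, if $\sigma$ is a reflection with $\ker(\sigma-1)=Q$.

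A point $(x:y:1)$ of $\cH_q$ is fixed exactly when the nonzero vector $(x,y)$ lies in $\ker(\sigma-1)$. This requires $\sigma$ to be a reflection. If $(x_0,y_0)\in\F_{q^2}^2$ spans the kernel, these fixed points correspond to the solutions $\xi$ of $\xi^N(x_0^N+y_0^N)=-1$. There are none if the kernel is isotropic. Otherwise there are $N$, and each contributes $1$: indeed $\sigma$ preserves the orthogonal complement of the kernel, so it is diagonalizable and has order prime to $p$. Thus both kinds of reflection exceed $\fix(\sigma)$ by exactly $N$.
\end{proof}

For $r\in\{2,3\}$ and $t\in\mu_N$, let $\nu_r(t)$ be the number of $\lambda\in\mu_N$ with $\lambda^r=t$.

\begin{lemma}\label{monomial}
Let $x,y,z\in\mu_N$.
\begin{itemize}
\item[(i)] Let $\sigma(X:Y:Z)=(xY:yX:Z)$ and $t=xy$. Then $i(\sigma)=2-\nu_2(t)$ if $t\ne1$, and $i(\sigma)=2-\nu_2(t)+N$ if $t=1$.
\item[(ii)] Let $\sigma(X:Y:Z)=(xY:yZ:zX)$ and $t=xyz$. Then $i(\sigma)=3-\nu_3(t)$.
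\end{itemize}
\end{lemma}

\begin{proof}
(i): the fixed points of $\sigma$ on $Z=0$ are $(\lambda:y:0)$, where the eigenvalue $\lambda$ satisfies $\lambda^2=t$. Such a point lies in $\cO$ exactly when $\lambda^N=-1$. If $p\ne2$, this says that $\lambda\notin\mu_N$. If $p=2$, there is a single root $\lambda$, and $\lambda^N=1=-1$. In both cases $\fix(\sigma)=2-\nu_2(t)$. Since $\sigma$ is a reflection exactly when $t=1$, Lemma \ref{chord} applies.

(ii): the element $\sigma$ has order $3$, and its fixed points in the plane are $(xy:\lambda y:\lambda^2)$ with $\lambda^3=t$. Such a point lies on $\cH_q$ exactly when the cube root of unity $\theta=\lambda^N$ satisfies $1+\theta+\theta^2=0$. If $p\ne3$, this says that $\lambda\notin\mu_N$, and we are done.

If $p=3$, there is a single root $\lambda$. It lies in $\mu_N$, and the fixed point $Q$ lies on $\cH_q$. After scaling the coordinates by elements of $\mu_N$, we have $Q=(1:1:1)$ and hence $\sigma(X:Y:Z)=(Y:Z:X)$. Put $w=Y/X-1$ and $w'=Z/X-1$. The equation $1+(1+w)^N+(1+w')^N=0$ shows that $w$ is a local parameter at $Q$ and that $w'\equiv-w\pmod{w^3}$. Then $w\circ\sigma=(w'-w)/(1+w)\equiv w-w^2\pmod{w^3}$, so $i(\sigma)=2=3-\nu_3(t)$.
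\end{proof}

Finally, let $\delta\mid N$ and let $t\in\mu_N$ have order $\ell$. The average of $\nu_r$ on the coset $t\mu_\delta$ is
\begin{equation}\label{average}
R_r(\delta,\ell)=\begin{cases}
1&\text{if } r\delta\nmid N,\\
r&\text{if } r\delta\mid N\text{ and } r\ell\mid N,\\
0&\text{if } r\delta\mid N\text{ and } r\ell\nmid N.
\end{cases}
\end{equation}
Indeed, $\nu_r$ is identically $1$ if $r\nmid N$. If $r\mid N$, then $\nu_r$ equals $r$ on $\mu_{N/r}$ and $0$ elsewhere. In that case $t\mu_\delta$ lies in a single coset of $\mu_{N/r}$ when $r\delta\mid N$, and otherwise it is spread evenly over the $r$ cosets.

\section{$G$ preserves a self-polar triangle $T$}\label{triangle}

Write $(x,y)$ for $\diag(x,y,1)$, so that the pointwise stabilizer of $T$ is $D=\mu_N\times\mu_N$, and $\cM_1/D\cong\mathbf S_3$. For a subgroup $A\le D$ we use the following invariants:
\begin{itemize}
\item $e$ is the order of $A$;
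\item $a,b,c$ are the numbers of elements of $A$ of the forms $(x,1)$, $(1,x)$, $(x,x)$, that is, the orders of its groups of homologies with centers $P_1,P_2,P_3$;
\item $\delta$ is the order of the image of $A$ under $\det:(x,y)\mapsto xy$.
\end{itemize}
For $G\le\cM_1$, these letters refer to $G_T=G\cap D$.

A nontrivial element of $D$ has order prime to $p$. It fixes $N$ points of $\cH_q$ if it is a homology. Otherwise it fixes only the vertices of $T$, which are not on $\cH_q$. So \eqref{RH} becomes
\begin{equation}\label{master}
|G|(2g-2)=N(N-a-b-c)-\sum_{\sigma\in G\setminus G_T}i(\sigma).
\end{equation}

\begin{lemma}\label{diagonal}
The subgroups of $D$ are exactly the groups
\[
A(d,m;u,v)=\{(x,y)\in(\K^*)^2:\ (x^d,y^d)=(\zeta^u,\zeta^v)\text{ for some }\zeta\in\mu_m\},
\]
where $dm\mid N$ and $\gcd(u,v,m)=1$. The invariants of this group are
\[
e=d^2m,\quad a=d\gcd(v,m),\quad b=d\gcd(u,m),\quad c=d\gcd(u-v,m),\quad \delta=\frac{dm}{\gcd(u+v,m)}.
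\]
\end{lemma}

\begin{proof}
A subgroup $A$ of $D$ is isomorphic to $C_d\times C_{dm}$ for some $d,m$ with $dm\mid N$. The map $\pi(x,y)=(x^d,y^d)$ on $(\K^*)^2$ is onto, with kernel of order $d^2$. It kills $d^2$ elements of $A$, so $A$ contains the whole kernel. Hence $A=\pi^{-1}(C)$, where $C=\pi(A)$ is cyclic of order $m$. Thus $C=\{(\zeta^u,\zeta^v):\zeta\in\mu_m\}$ with $\gcd(u,v,m)=1$. Conversely, for any such $C$ the group $\pi^{-1}(C)$ has order $d^2m$ and exponent dividing $dm$, so it lies in $D$.

The numbers of elements of $C$ of the forms $(x,1)$, $(1,x)$, $(x,x)$, $(x,x^{-1})$ are the greatest common divisors of $m$ with $v$, $u$, $u-v$, $u+v$, respectively. Each such element has exactly $d$ preimages of the same form. This gives $a$, $b$, $c$ and the order $e/\delta$ of the kernel of $\det$.
\end{proof}

\begin{lemma}\label{symmetry}
If an element of $G\le\cM_1$ maps $P_1$ to $P_2$, then $G_T=A(a,m;1,j)$ for some $m$ and $j$. An element $\beta\in\cM_1$ inducing the transposition $(P_1\,P_2)$, respectively a $3$-cycle, normalizes $A(a,m;1,j)$ if and only if
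\[
j^2\equiv1\pmod m,\qquad\text{respectively}\qquad j^2-j+1\equiv0\pmod m.
\]
\end{lemma}

\begin{proof}
In the first claim $a=b$, by conjugation. So the coprime integers $\gcd(u,m)$ and $\gcd(v,m)$ are both $1$. Hence $d=a$ and $C=\{(\zeta,\zeta^j):\zeta\in\mu_m\}$ for some $j$.

Conjugation by $\beta$ permutes the three diagonal entries. Up to replacing $\beta$ with $\beta^{-1}$, it is the map $(x,y)\mapsto(y,x)$, respectively $(x,y)\mapsto(y^{-1},xy^{-1})$. This automorphism commutes with $\pi$, so it preserves $\pi^{-1}(C)$ exactly when it preserves $C$. It sends $(\zeta,\zeta^j)$ to $(\zeta^j,\zeta)$, respectively $(\zeta^{-j},\zeta^{1-j})$. The conditions are therefore $1\equiv j^2$, respectively $1-j\equiv-j^2$.
\end{proof}

In each of the next four results, part (i) produces a group from numerical data, and part (ii) says that no other data occur.

\subsection{$G$ fixes every vertex of $T$}

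\begin{theorem}\label{index1}
\begin{itemize}
\item[(i)] Let $dm\mid N$. Let $a_0,b_0,c_0$ be pairwise coprime divisors of $m$, one of which is even if $m$ is even. Then some $G\le D$ has $(a,b,c,e)=(da_0,db_0,dc_0,d^2m)$, and
\begin{equation}\label{g1}
g(\cH_q/G)=1+\frac{N(N-a-b-c)}{2e}.
\end{equation}
\item[(ii)] For every $G\le D$, the invariants $a,b,c,e$ and the genus are of this form, and $G\cong C_d\times C_{dm}$.
\end{itemize}
\end{theorem}

\begin{proof}
Formula \eqref{g1} is \eqref{master}, and the rest comes from Lemma \ref{diagonal}.

(i): use the Chinese Remainder Theorem to choose $u,v$ such that, modulo each prime power $r^k$ exactly dividing $m$,
\[
(u,v)\equiv(1,a_0),\quad(b_0,1),\quad(1+c_0,1),\quad\text{or}\quad(1,-1),
\]
according as $r$ divides $a_0$, $b_0$, $c_0$, or none of them. In the last case $r$ is odd. Hence the greatest common divisors of $m$ with $v,u,u-v$ are $a_0,b_0,c_0$, and $G=A(d,m;u,v)$ is as required.

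(ii): since $\gcd(u,v,m)=1$, a prime factor of $m$ divides at most one of $v,u,u-v$. Moreover, at least one of these three integers is even.
\end{proof}

\subsection{$G_T$ has index $2$ in $G$}

After a permutation of the coordinates, we may assume that $G$ fixes $P_3$.

\begin{proposition}\label{index2}
\begin{itemize}
\item[(i)] Let $am\mid N$ and $j^2\equiv1\pmod m$. Put
\[
e=a^2m,\qquad c=a\gcd(j-1,m),\qquad \delta=\frac{am}{\gcd(j+1,m)}.
\]
Let $\ell\mid c$, and put $h=e/\delta$ if $\ell\mid\delta$ and $h=0$ otherwise. Then some $G\le\cM_1$ of order $2e$ has these invariants, with $b=a$, and
\begin{equation}\label{g2}
g(\cH_q/G)=\frac{N(N-2a-c-h)+\bigl(2+R_2(\delta,\ell)\bigr)e}{4e}.
\end{equation}
\item[(ii)] If $[G:G_T]=2$, then the invariants and the genus are of this form. One may take for $\ell$ the order of $\beta^2$, for any $\beta\in G\setminus G_T$.
\end{itemize}
\end{proposition}

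\begin{proof}
Let $\beta$ be as in Lemma \ref{monomial}(i), with parameter $t$ of order $\ell$; then $\beta^2=(t,t)$. For $A\le D$, the set $A\cup A\beta$ is a group exactly when $\beta$ normalizes $A$ and $\beta^2\in A$. By Lemma \ref{symmetry}, this means that $A=A(a,m;1,j)$ with $j^2\equiv1\pmod m$ and that $\ell\mid c$. With Lemma \ref{diagonal}, this proves both claims about the invariants.

The parameter of $\alpha\beta$ is $t\det\alpha$. As $\alpha$ runs over $A$, it takes each value in $t\mu_\delta$ exactly $e/\delta$ times, so it equals $1$ exactly $h$ times. By Lemma \ref{monomial}(i) and \eqref{average},
\begin{equation}\label{sum2}
\sum_{\sigma\in A\beta}i(\sigma)=Nh+\bigl(2-R_2(\delta,\ell)\bigr)e.
\end{equation}
Now \eqref{master} gives \eqref{g2}.
\end{proof}

\subsection{$G_T$ has index $3$ in $G$}

\begin{proposition}\label{index3}
\begin{itemize}
\item[(i)] Let $am\mid N$ and $\ell\mid N$, and suppose that $j^2-j+1\equiv0\pmod m$ for some $j$. Put $e=a^2m$. Then some $G\le\cM_1$ of order $3e$ has these invariants, with $b=c=a$, and
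\begin{equation}\label{g3}
g(\cH_q/G)=\frac{N(N-3a)+2R_3(a,\ell)\,e}{6e}.
\end{equation}
\item[(ii)] If $[G:G_T]=3$, then the invariants and the genus are of this form.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\beta$ be as in Lemma \ref{monomial}(ii), with parameter $t$ of any order $\ell\mid N$. Since $\beta$ has order $3$, Lemma \ref{symmetry} shows that the groups in question are exactly the groups $A\rtimes\langle\beta\rangle$ with $A=A(a,m;1,j)$ and $j^2-j+1\equiv0\pmod m$. They are transitive on $T$, so $a=b=c$.

The integer $j^2-j+1$ is never divisible by $9$, and it is divisible by $3$ only when $j+1$ is. So $\delta/a=m/\gcd(j+1,m)$ is prime to $3$, and therefore $R_3(\delta,\ell)=R_3(a,\ell)$. As before, the parameters of the elements of $A\beta$ cover $t\mu_\delta$ evenly. Hence
\begin{equation}\label{sum3}
\sum_{\sigma\in A\beta}i(\sigma)=\bigl(3-R_3(a,\ell)\bigr)e.
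\end{equation}
The coset $A\beta^2$ consists of the inverses of these elements, so it gives the same sum. Now \eqref{master} gives \eqref{g3}.
\end{proof}

\subsection{$G_T$ has index $6$ in $G$}

\begin{proposition}\label{index6}
\begin{itemize}
\item[(i)] Let $m\in\{1,3\}$ and $am\mid N$. Put $e=a^2m$. Then some $G\le\cM_1$ of order $6e$ has these invariants, with $b=c=a$, and
\begin{equation}\label{g6}
g(\cH_q/G)=\frac{N(N-3a-3e/a)+\bigl(3\gcd(2,N/a)+2\gcd(3,N/a)\bigr)e}{12e}.
\end{equation}
\item[(ii)] If $[G:G_T]=6$, then the invariants and the genus are of this form.
\end{itemize}
\end{proposition}

\begin{proof}
The two congruences of Lemma \ref{symmetry} hold together exactly when $j\equiv2\pmod m$ and $m\mid3$. So $G_T$ must be $A(a,m;1,2)$ with $m\mid 3$. Each of these groups occurs, since we may adjoin the permutation matrices to it. Lemma \ref{diagonal} gives $a=b=c=\delta$.

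Let $G$ be any group with $[G:G_T]=6$. The three cosets of $G_T$ that induce transpositions are conjugate, so each contributes \eqref{sum2}. There $\ell\mid c=\delta=a$, whence $h=e/a$ and $R_2(a,\ell)=\gcd(2,N/a)$. The two cosets that induce $3$-cycles each contribute \eqref{sum3}. There we may take $t=1$, because the commutator of two matrices inducing distinct transpositions induces a $3$-cycle and has determinant $1$. Since $R_3(a,1)=\gcd(3,N/a)$, formula \eqref{master} gives \eqref{g6}.
\end{proof}

\section{$G$ fixes a point of $\PG(2,q^2)\setminus\cH_q$ and $q$ is even}\label{point}

Let $q=2^n$. Since $N$ is odd, $\cM_2=\GU(2,q)$ is the direct product of $H=\SU(2,q)$ and the group $\mu_N$ of scalars. In a hyperbolic basis, $H=\SL(2,q)$ and $\cO=\PG(1,q)$.

\begin{theorem}\label{even}
\begin{itemize}
\item[(i)] Let $K\le H$, $\omega\mid N$, and $G=K\times\mu_\omega$. Let $\iota,\kappa,\tau$ be the numbers of nontrivial elements of $K$ whose order divides $2$, $q-1$, $\omega$, respectively. Then
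\begin{equation}\label{geven}
g(\cH_q/G)=1+\frac{N(q-1-\omega-\iota-2\tau)-\omega(\iota+2\kappa)}{2\omega|K|}.
\end{equation}
For the groups in Theorem \ref{dickson}(ii)--(iv), these numbers are given in Table \ref{counts}.
\item[(ii)] Every subgroup of $\cM_2$ either is such a product, with $K$ in Table \ref{counts}, or is conjugate to a subgroup of $D$ and so is covered by Theorem \ref{index1}.
\end{itemize}
\end{theorem}

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\caption{Element counts in subgroups of $\SL(2,2^n)$, with $r=2^f$}\label{counts}
\begin{tabular}{|l|c|c|c|c|}
\hline
$K$ & $|K|$ & $\iota$ & $\kappa$ & $\tau$\\ \hline
$E_r\rtimes C_d$ & $rd$ & $r-1$ & $r(d-1)$ & $0$\\
dihedral, $d\mid q-1$ & $2d$ & $d$ & $d-1$ & $0$\\
dihedral, $d\mid q+1$ & $2d$ & $d$ & $0$ & $\gcd(d,\omega)-1$\\
$\SL(2,r)$, $n/f$ even & $r^3-r$ & $r^2-1$ & $r^3-r^2-r$ & $0$\\
$\SL(2,r)$, $n/f$ odd & $r^3-r$ & $r^2-1$ & $\binom{r+1}{2}(r-2)$ & $\binom r2\bigl(\gcd(r+1,\omega)-1\bigr)$\\ \hline
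\end{tabular}
\end{table}

\begin{proof}
(i): let $1\ne k\in H$ have eigenvalues $\alpha,\alpha^{-1}$. If $\alpha=1$, then $k$ is an involution and $\fix(k)=1$. Otherwise $k$ has the same order as $\alpha$. Then either $\alpha\in\F_q$ and $\fix(k)=2$, or $\alpha^q=\alpha^{-1}$ and $\fix(k)=0$. As scalars act trivially on $\cO$,
\[
\sum_{1\ne\sigma\in G}\fix(\sigma)=N(\omega-1)+\omega(\iota+2\kappa).
\]
For $\lambda\in\mu_\omega$, the element $\lambda k$ is a reflection exactly when $\lambda=\alpha^{\pm1}$, and no scalar is a reflection. So $G$ has $\iota+2\tau$ reflections. Lemma \ref{chord} and \eqref{RH} now give \eqref{geven}.

The first three rows of the table are immediate. The group $\SL(2,r)$ has $r^2-1$ involutions. Its other nontrivial elements are partitioned among $\binom{r+1}2$ cyclic groups of order $r-1$ and $\binom r2$ of order $r+1$. These are the pointwise stabilizers of the pairs of points of $\PG(1,r)$ and of the pairs of conjugate points of $\PG(1,r^2)\setminus\PG(1,r)$. Since $r-1$ divides $q-1$, while $r+1$ divides $q-1$ or $q+1$ according as $n/f$ is even or odd, the last two rows follow.

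(ii): let $K$ be the projection of $G$ to $H$. Suppose first that $K=\langle k\rangle$ has order dividing $N$. Then $k=1$ or $\fix(k)=0$, so $k$ has a non-isotropic eigenvector in $\F_{q^2}^2$. Hence $k$, and with it $G$, is diagonal in an orthonormal basis.

Otherwise $K$ is in Table \ref{counts}, by Theorem \ref{dickson}. It is then generated by elements of order prime to $N$: all elements of $E_r\rtimes C_d$ have this property, and the other groups are generated by involutions. Let $k$ be such a generator, and choose $\lambda\in\mu_N$ with $\lambda k\in G$. Then $k^N=(\lambda k)^N\in G$, so $k\in G$. Thus $K\le G$ and $G=K\times(G\cap\mu_N)$.
\end{proof}

\section{Comparison with the original lists of genera}\label{compare}

Numbered statements of \cite{DMZ} refer to the arXiv text; the journal version may differ.

\paragraph{Index 1.} Put $w=m/(a_0b_0c_0)=e\gcd(a,b)/(abc)$. The conditions on exponents in \cite[Theorem 3.1]{DMZ} say that $a_0,b_0,c_0$ are pairwise coprime, that $w$ is an integer, and that $dm=w\,{\rm lcm}(a,b,c)$ divides $N$. Our parity condition asks that $w$ be odd when $a_0b_0c_0$ is odd. The condition in \cite{DMZ} asks in addition that $w$ be odd when $d$ is even. The genus formulas coincide.

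\paragraph{Index 2.} Put $c_0=c/a$ and $w=e/(ac)$, so that $m=c_0w$. The parameters allowed in \cite[Propositions 3.3 and 3.4]{DMZ} are those with $am\mid N$ and with $w$ odd and prime to $c_0$. They are realized by $j\equiv1\pmod{c_0}$, $j\equiv-1\pmod w$, for which $\delta=c/\gcd(2,c_0)$. Conversely, $j^2\equiv1\pmod m$ gives $w\mid j+1$, so an odd $w$ is always prime to $c_0$.

For even $q$, the integer $w$ is odd, $h=e/c$ and $R_2=1$, and we recover \cite[Proposition 3.3]{DMZ} exactly. For odd $q$ and odd $w$, the five pairs $(h,k)$ of \cite[Proposition 3.4]{DMZ} are the values of $\bigl(h,(2-R_2)e/2\bigr)$. The groups with $w$ even are omitted there.

\paragraph{Indices 3 and 6.} Expanding $R_3$ in \eqref{g3} and the greatest common divisors in \eqref{g6} gives the formulas of \cite[Propositions 3.5--3.7]{DMZ}. The conditions there are ours together with $\gcd(a,m)=1$.

\medskip
Hence every existence statement in \cite[Section 3]{DMZ} follows from Section \ref{triangle}. The converse statements become true once the additional restrictions are removed and, for index $2$, formula \eqref{g2} is used. Table \ref{omitted} shows that these corrections are needed.

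\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\caption{Groups excluded by the conditions in \cite{DMZ}}\label{omitted}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$q$ & $[G:G_T]$ & $G_T$ & $\ell$ & $(a,b,c,e)$ & $g$\\ \hline
$31$ & $1$ & $A(2,4;1,-1)$ & -- & $(2,2,4,16)$ & $25$\\
$7$ & $2$ & $A(1,4;1,-1)$ & $2$ & $(1,1,2,4)$ & $3$\\
$53$ & $3$ & $A(3,3;1,2)$ & $1$ & $(3,3,3,27)$ & $16$\\
$53$ & $6$ & $A(3,3;1,2)$ & -- & $(3,3,3,27)$ & $4$\\ \hline
\end{tabular}
\end{table}

In the first row the genus itself is missing from \cite[Theorem 3.1]{DMZ}. Indeed, for $q=31$ and $g=25$, formula \eqref{g1} gives $2(a+b+c)+3e=64$. As $a,b,c,e$ are powers of $2$ with $a+b+c\le e+2$, this forces $e=16$ and, up to order, $(a,b,c)=(2,2,4)$. We do not claim that the values in Table \ref{omitted} are new genera of maximal curves.

\paragraph{Pole-polar pairs.} Substituting the rows of Table \ref{counts} in \eqref{geven} gives \cite[Propositions 4.3--4.9]{DMZ}, and \cite[Proposition 4.2]{DMZ} for even $n$. For $K$ dihedral of order $2d$ with $d\mid N$, it gives
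\[
g(\cH_q/G)=\frac{N\bigl(N-2\gcd(d,\omega)-\omega-d\bigr)+3d\omega}{4d\omega}.
\]
So the value $a=1$ in the paragraph before \cite[Proposition 4.5]{DMZ} should be $\gcd(d,\omega)$. The case $d=3$ is $K=\SL(2,2)$ with $n$ odd, and its two values agree with those recorded in \cite{BM}. Of the two formulas for odd $n$ in \cite[Proposition 4.2]{DMZ}, the first holds only when $3\mid\omega$ and the second only when its exponent $k$ is $1$. For instance, the second gives the impossible value $-1$ when $q=8$ and $\omega=9$.

\end{document}
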